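\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Space-Optimal Spanning Forests in Streams\\ with Locally Bounded Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the single-pass space complexity of finding a spanning forest of an $n$-vertex graph when the stream contains at most $k$ deletions, of which at most $d$ touch any one vertex. The known tight bounds depend on $k$ alone. For constant failure probability they equal $\Theta(n\log n\log^2k)$ bits, which is no better than the turnstile bound once $k=n^{\Omega(1)}$.

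We show that one factor $\log k$ can be replaced by $\log d$. If $d\ge\log^{1+\eps}k$, the optimal space is $\Theta(n\log n\log k\log d)$ bits. In particular, if \emph{every} vertex may lose $d\ge\log^{1+\eps}n$ edges, the optimal space at inverse-polynomial failure probability is $\Theta(n\log^2n\log d)$, the same as for $d$ deletions in the entire stream. We also prove that the two budgets are not equivalent when $\omega(1)\le d\le o(\log n)$, so the exponent $1$ in the threshold is sharp. Our general theorem allows any failure probability and contains the earlier space bounds as the case $d=k$.

For deterministic algorithms we determine the optimal space for all parameters. It is $\Theta\bigl(nd\log(2n/d)+nd\log^2(2+k/d^2)\bigr)$ bits.
\end{abstract}

\section{Introduction}

The memory needed to find a spanning forest in one pass over a graph stream depends on how much of the graph can disappear. Without deletions it is $\Theta(n\log n)$ bits. With arbitrary deletions it is $\Theta(n\log^3n)$ bits, by the sketch of Ahn, Guha, and McGregor (AGM)~\cite{AGM} and the lower bound of Nelson and Yu~\cite{NY}. The bounded-deletion model (see, e.g., Khanna, Konrad, and Dark~\cite{KKD}) interpolates between these cases through a budget $k$ on the number of deletions. Such a budget does not record where the deletions occur, and a stream in which each vertex loses only a few edges already has $k=\Omega(n)$. We add a second, local budget and determine how it affects the space.

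\begin{definition}[Locally bounded deletions]
Let $1\le d\le n$ and $d\le k\le nd$ be integers. A \emph{$(k,d)$-stream} is a sequence of insertions of absent edges and deletions of present edges, applied to an initially empty simple graph on $n$ vertices. It contains at most $k$ deletions, and at most $d$ of them are incident to any one vertex. The algorithm knows $n$, $k$, and $d$.
\end{definition}

The choice $d=k$ gives the usual bounded-deletion model. The choice $k=nd$ leaves only the local restriction.

Cheung, Hsiang, Huang, Lin, and Tsai~\cite{CHHLT} proved that, with $k\le n^2$ deletions, the optimal space is $\Theta(n\log n\log^2k)$ bits for constant failure probability. For failure probability $n^{-c}\le\delta\le1/3$ their bound is $\Theta_c\bigl(n\log n\log(k/\delta)\log(1+k/\log(k/\delta))\bigr)$. Independently, Chao, Cen, Ma, and Wang~\cite{CCMW} obtained tight bounds for arbitrarily small $\delta$. These bounds reach the turnstile complexity at $k=n$. To state our extension, put
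\[
 t=\log\frac k\delta,\qquad \Gamma=\min\{d,t\},\qquad
 \ell=\log\Bigl(2+\frac{k}{d^2}\Bigr),\qquad
 \Psi=n\,\Gamma\,\log\frac{2d}{\Gamma}\,\log\frac{2n}{\Gamma}.
\]
In this notation, the results of~\cite{CHHLT,CCMW} say that the optimal space is $\Theta(\Psi)$ when $d=k$.

\begin{theorem}\label{thm:main}
Let $0<\delta\le1/3$. Let $S$ be the optimal space of a single-pass algorithm that computes a spanning forest from every $(k,d)$-stream with failure probability at most $\delta$.
\begin{enumerate}
\item $S=\Omega(\Psi)$ for all parameters, even if the final graph is known to be connected.
\item If $d\ge t$, then $S=O\bigl(nt\log(2d\ell/t)\log(2n/t)\bigr)$.
\item $S=\Theta(\Psi)$ if $k\le d^2$. For every fixed $\eps>0$, $S=\Theta_\eps(\Psi)$ if $d\ge t\,\ell^{\eps}$.
\end{enumerate}
\end{theorem}

For constant $\delta$ and $d\ge\log^{1+\eps}k$, the optimal space is therefore
\[
 \Theta(n\log n\,\log k\,\log d).
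\]
With no global restriction, $n^{-c}\le\delta\le1/3$, and $d\ge\log^{1+\eps}n$, it is
\[
 \Theta(n\log^2n\,\log d).
\]
At $\delta=n^{-c}$, this is the space that~\cite{CHHLT,CCMW} need for $d$ deletions in total, whereas our stream may contain $nd/2$ deletions. For $d=\log^2n$, for example, the space drops from $O(n\log^3n)$ to $\Theta(n\log^2n\log\log n)$.

One might expect $S=\Theta(\Psi)$ for all parameters. This is false.

\begin{theorem}\label{thm:small}
If $k\ge n$, then $S=\Omega\bigl(n\log n\cdot\min\{d\log(2d),\log n\}\bigr)$, already for $\delta=1/3$.
\end{theorem}

For $k\ge n$ and $d\le\log n$ we have $\Psi=\Theta(nd\log n)$. Hence $S=\omega(\Psi)$ whenever $\omega(1)\le d\le o(\log n)$, and the threshold $\log^{1+\eps}n$ cannot be lowered to $\log^{1-\eps}n$. We do not determine the exact randomized complexity below the threshold. Table~\ref{tab} shows the remaining gaps.

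\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Deletions per vertex & Lower bound & Upper bound\\
\midrule
$\log^{1+\eps}n\le d\le n$ & $n\log^2n\log d$ & $n\log^2n\log d$\\
$\log n/\log\log n\le d\le\log^{1+o(1)}n$ & $n\log^2n$ & $n\log^2n\log\log n$\\
$d\le\log n/\log\log n$ & $nd\log(2d)\log n$ & $n\log^2n\cdot\min\{d,\log\log n\}$\\
\midrule
Any $d$, deterministic & $nd\log^2(2n/d)$ & $nd\log^2(2n/d)$\\
\bottomrule
\end{tabular}
\caption{Space in bits, up to constant factors, for $k=nd$. The first three rows assume $n^{-c}\le\delta\le1/3$. In those rows the algorithms of~\cite{AGM,CHHLT,CCMW} use $\Theta(n\log^3n)$ bits.}
\label{tab}
\end{table}

For deterministic algorithms no gap remains.

\begin{theorem}\label{thm:det}
For all $1\le d\le n$ and $d\le k\le nd$, the optimal deterministic single-pass space for a spanning forest of a $(k,d)$-stream is
\[
 \Theta\Bigl(nd\log\frac{2n}{d}+nd\log^2\Bigl(2+\frac k{d^2}\Bigr)\Bigr)\text{ bits}.
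\]
The lower bound uses only connected final graphs.
\end{theorem}

The case $d=k$ is again due to~\cite{CHHLT,CCMW}. All our bounds concern space only: our algorithms take exponential time. The algorithms of~\cite{CCMW} run in polynomial time and do not count deletions that are later undone. We claim neither feature.

\subsection{Technical Overview}

\paragraph*{Randomized Algorithm.}
The AGM sketch finds an edge leaving a component by trying one sampling rate for each possible cut size. Cheung et al.\ keep only the rates for sizes up to $k$, because in a larger cut most of the inserted edges survive. This argument is unavailable under a local budget. A cut can lose $\Omega(nd)$ edges, and any small fraction of it may survive.

Bodwin, Haeupler, and Parter~\cite{BHP} introduced connectivity certificates against faults of bounded degree. Parter and Tzalik~\cite{PT} showed that a greedy certificate for fault degree $f$ has $O(fn\log(n/f))$ edges, and that this is optimal. Sampling the edges reduces our fault degree to $O(\log n)$. However, the certificate of the sample can still take $\Theta(n\log^3n)$ bits, so this combination saves nothing.

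Our main tool is a \emph{filter} that stores only $O(nt)$ edges. It passes on at most $nd\operatorname{polylog}k$ insertions and certifies that the other unstored ones are redundant. It runs the greedy rule on a nonuniform sample concentrated on a random set of hub vertices. In the analysis we temporarily promote the endpoints of an edge to hubs, in the style of the sampling arguments of Clarkson and Shor~\cite{CS}. After filtering, explicit samples of the passed edges handle all cuts larger than $d\operatorname{polylog}k$. For the smaller cuts we use the initial forest and the restricted range of sampling rates from~\cite{CHHLT}, together with the cut sketch and the neighbor-recovery step from~\cite{CCMW}.

\paragraph*{Lower Bounds.}
Our lower bounds are encoding arguments in the manner of Kapralov et al.~\cite{KNPWWY} and Nelson and Yu~\cite{NY}. We replace the direct-product lemmas of~\cite{NY,CHHLT} by a short variance calculation. Theorem~\ref{thm:small} rests on a new construction. The decoder cannot delete more than $d$ edges at a vertex $v$. It can, however, cut many neighbors of $v$ off from the rest of the graph by deletions spread over many vertices. The forest must then use another edge at $v$, just as if the edges to those neighbors had been deleted.

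\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notations.}
Logarithms have base two. The vertex set is $V=[n]$ and the final graph is $G$. We write $\partial_J(C)$ for the set of edges of $J$ with exactly one endpoint in $C$. If the edges of $J$ are ordered, $J_{<e}$ consists of the edges preceding $e$. A component $C$ of a forest in $G$ is \emph{active} if $\partial_G(C)\ne\emptyset$. A forest in $G$ with no active component is a spanning forest.

\paragraph*{Graph Streams.}
The stream does not depend on the algorithm's coins. As in~\cite{CHHLT}, our upper bounds count stored randomness and all working memory. We store a multiset of at most $m$ elements of $[M]$ by sorting it and writing the gaps in a self-delimiting code. By concavity, this takes
\begin{equation}\label{eq:code}
 O\bigl(m\log(2+M/m)\bigr)\text{ bits}.
\end{equation}
We also use that $\log n=O(x\log(2n/x))$ for $1\le x\le n$. Every algorithm needs $\Omega(n\log n)$ bits, since the input may be any of the $n^{n-2}$ trees.

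\paragraph*{Probability.}
Let $X$ be a sum of independent indicators with mean $\mu$. The Chernoff bounds give $\Pr[X\ge a]\le2^{-a}$ for $a\ge6\mu$, and $\Pr[X\le\mu/2]\le e^{-\mu/8}$. For integers $j\ge1$ we have $\E X^j\le\mu\,\E(X+1)^{j-1}$. Induction and Minkowski's inequality then give
\begin{equation}\label{eq:moment}
 \|X\|_j:=(\E X^j)^{1/j}\le\mu+j .
\end{equation}
If the indicators are only $j$-wise independent, for an even $j\ge4$, then by~\cite[Lemma~2.3]{BR}
\begin{equation}\label{eq:BR}
 \Pr[|X-\mu|\ge a]\le8\bigl((j\mu+j^2)/a^2\bigr)^{j/2}.
\end{equation}

\section{Randomized Upper Bound}\label{sec:upper}

This section proves the second part of Theorem~\ref{thm:main}.

\subsection{Robust connectivity}

Fix integers $1\le\theta\le\kappa$, and put $\lambda=\log(2+\kappa/\theta^2)$. A set of edges of a multigraph is \emph{light} if it has maximum degree at most $\theta$ and size at most $\kappa$. Two vertices are \emph{robustly connected} in $J$ if they are connected in $J-F$ for every light $F$. This is an equivalence relation, and adding edges only coarsens it. It fails exactly when a light cut separates the two vertices. It can therefore be tested with $O(n)$ additional bits by enumerating cuts.

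The next lemma refines the bound of Parter and Tzalik~\cite{PT} by taking $\kappa$ into account. Vertex separators are treated as in Mader's argument~\cite{Mader}.

\begin{lemma}\label{lem:sparse}
Let $y\ge\theta$ be an integer, and let $J$ be a simple graph on $N$ vertices with ordered edges. Suppose that for each edge $e=uv$ there are a light set $F$ and a set $X$ of at most $y$ vertices other than $u,v$ such that $u$ and $v$ are disconnected in $J_{<e}-F-X$. Then $J$ has $O(N(y+\theta\lambda))$ edges. If $F$ can always be taken empty, then $J$ has $O(Ny)$ edges.
\end{lemma}

\begin{proof}
The last assertion is the case $\theta=\kappa=1$. The bound is trivial for $N<2y$. Define
\[
 \psi(\nu)=\sum_{i=0}^{\lceil\lambda\rceil}\max\{0,\nu-2^iy\}\le(\lambda+2)\nu .
\]
For $N\ge2y$ and $\nu=N-y$, we show by induction that $J$ has at most $4y\nu+5\theta\psi(\nu)$ edges. This is clear if $N=2y$ or $J$ has no edges. The hypothesis is inherited by subgraphs.

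Apply the hypothesis to the last edge $e$. It gives a vertex partition $A,X,A'$ with $1\le|A|\le|A'|$ such that all edges between $A$ and $A'$ lie in $F\cup\{e\}$. If $|A|<2y$, a vertex of $A$ has degree at most $(2y-2)+y+\theta+1\le4y$. We remove it and apply induction.

Otherwise apply induction to $J[A\cup X]$ and $J[A'\cup X]$. Their parameters satisfy $y\le\nu_1\le\nu_2$, $\nu_1+\nu_2\le\nu$, and $|A|\le2\nu_1$. Let $s$ be the largest number $2^iy\le\nu_1$ with $0\le i\le\lceil\lambda\rceil$. Either $\nu_1<2s$ or $s\ge\kappa/\theta$. In both cases the number of edges between $A$ and $A'$ is at most
\[
 1+\min\{\kappa,\theta|A|\}\le5\theta s .
\]
Every summand of $\psi$ is nondecreasing and superadditive, and the summand with threshold $s$ has a surplus of $s$. Thus $\psi(\nu)\ge\psi(\nu_1)+\psi(\nu_2)+s$, which pays for these edges.
\end{proof}

\subsection{The filter}

Assume $d\ge t$ for the rest of this section, and set
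\[
 \tau=\lceil t\rceil+6,\qquad\theta=6\tau,\qquad\kappa=\lceil6\tau k/d\rceil .
\]
Let $p$ and $\rho$ be the largest powers of two not exceeding $\min\{1,\tau/d\}$ and $1/\lambda$, respectively. Since $\kappa/\theta^2\le k/(d\tau)$, we have
\begin{equation}\label{eq:lambda}
 \lambda\le\ell+\log(d/t),\qquad\lambda\le\log(2+n/\tau),\qquad\tau=O(\rho n).
\end{equation}
We regard different insertions of the same pair as parallel edges.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Filter}\par\smallskip
Make each vertex a \emph{hub} independently with probability $\rho$, and let $U$ be the set of hubs. Start with an empty multigraph $R$. Process each insertion $e$ with fresh coins.
\begin{enumerate}
\item Call $e$ \emph{covered} if its endpoints are robustly connected in the current $R$.
\item \emph{Sample} $e$ with probability $p$. If it is sampled, \emph{mark} it with probability $\rho$.
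\item Call $e$ \emph{eligible} if it is sampled and both endpoints are hubs, or if it is marked and at least one endpoint is a hub.
\item If $e$ is uncovered and eligible, add it to $R$. If it is uncovered and ineligible, \emph{pass} it.
\end{enumerate}
Edges never leave $R$. Each carries a bit that records whether it has been deleted.
\end{minipage}}
\end{center}

An edge of $G$ is called passed if its last insertion was passed.

\begin{lemma}\label{lem:filter}
With probability at least $1-5\cdot2^{-\tau}$, the following hold.
\begin{enumerate}
\item[(a)] The endpoints of every unpassed edge of $G$ are connected by undeleted edges of $R$.
\item[(b)] $R$ has $O(n\tau)$ edges.
\item[(c)] $O(nd\lambda^2)$ insertions are passed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the multigraph of sampled insertions, ordered by time. Let $Z$ consist of those that are later deleted. At most $2k$ vertices meet a deletion, so by the Chernoff bound $Z$ is light except with probability $(2k+1)2^{-\theta}\le2^{-\tau}$. If $Z$ is light, the endpoints of every covered insertion are connected in $R-Z$. This proves~(a).

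Fix $H$ with $Z$ light. The hubs and the marks remain independent. The graph $H-Z$ is simple, and every $H[W]$ contains at most $\theta|W|$ edges of $Z$. We will use the following observation:
\begin{equation}\label{eq:obs}
 \text{if the eligible edges before $e$ robustly connect its endpoints, then $e$ is covered.}
\end{equation}
Indeed, each of these edges either belongs to $R$ or has endpoints that are robustly connected in $R$.

\smallskip\noindent\textit{Poor edges.}
Let $W\subseteq V$. An edge $e=uv$ of $H[W]$ is \emph{solid in $W$} if $u$ and $v$ are robustly connected in $H[W]_{<e}-X$ for every set $X$ of at most $2\tau$ other vertices. This notion does not depend on the marks. Lemma~\ref{lem:sparse} applies with $y=\theta$ to the nonsolid edges outside $Z$. Hence $H[W]$ has $O(\theta\lambda|W|)$ nonsolid edges.

Put $L=2\theta+2\tau+1$. A marked edge $e$ of $H[W]$ is \emph{rich in $W$} if its endpoints are joined by $L$ internally disjoint paths of length at least two, all of whose edges precede $e$, are marked, and are solid in $W$. The other marked edges of $H[W]$ are \emph{poor in $W$}. Let $P(W)$ be their number.

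By Menger's theorem, the poor solid edges outside $Z$ satisfy Lemma~\ref{lem:sparse} with $y=L$ and $F=\emptyset$. So there are $O(\theta|W|)$ poor solid edges. The number of marked nonsolid edges is binomial with mean $O(\rho\theta\lambda|W|)=O(\theta|W|)$. We apply~\eqref{eq:moment}, first to the marks and then to $|U|$, and use~\eqref{eq:lambda}:
\begin{equation}\label{eq:poor}
 \|P(U)\|_\tau=O\bigl(\theta(\rho n+\tau)\bigr)=O(\theta\rho n).
\end{equation}

\smallskip\noindent\textit{Rich edges are covered.}
Let $T\subseteq V\setminus U$ with $|T|\le2\tau$, and let $e=uv$ be rich in $U\cup T$. At least $2\theta+1$ of its paths have all their interior vertices in $U$. The first and last edges of such a path are marked and meet a hub, so they are eligible. Each other edge of the path is solid in $U\cup T$. Taking $X=T$ shows that its endpoints are robustly connected in $H[U]_{<e}$, and all edges of $H[U]$ are eligible.

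A light set contains at most $\theta$ edges at $u$ and at most $\theta$ edges at $v$. It therefore misses both end edges of one of these paths. By~\eqref{eq:obs}, $e$ is covered.

\smallskip\noindent\textit{Counting uncovered marked edges.}
For $j\in\{1,2\}$, let $Y_j$ count the uncovered marked edges with at most $j$ endpoints outside $U$. Expand $Y_j^\tau$ as a sum over tuples $(e_1,\dots,e_\tau)$. Split each term according to the set $T_i$ of endpoints of $e_i$ outside $U$, which leaves at most $4^\tau$ cases per tuple.

Fix one case and put $T=\bigcup_iT_i$, so that $|T|\le j\tau$. If this case occurs, every $e_i$ is poor in $U\cup T$, because rich edges are covered. The set $U\cup T$ is distributed as $U$ conditioned on $T\subseteq U$. Thus the case has probability at most
\[
 \rho^{-j\tau}\Pr[e_1,\dots,e_\tau\text{ are all poor in }U].
\]
Summing gives $\|Y_j\|_\tau\le4\rho^{-j}\|P(U)\|_\tau$. By~\eqref{eq:moment}, \eqref{eq:poor}, and Markov's inequality for $\tau$-th powers, except with probability $3\cdot2^{-\tau}$ we have
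\[
 |U|=O(\rho n),\qquad Y_1=O(\theta n),\qquad Y_2\le M,
\]
where $M=O(\theta n\lambda)$ is a fixed integer with $M\ge4\tau$. By~\eqref{eq:obs}, a stored edge inside $U$ is nonsolid in $U$, so there are $O(\theta\lambda\rho n)=O(\theta n)$ such edges. Every other stored edge is counted by $Y_1$. This proves~(b).

Finally, drop the conditioning on $H$. Whether an insertion is covered is decided before its coins are tossed. The marks of successive uncovered insertions can therefore be read from a sequence of independent trials with success probability $p\rho$. The first $2M/(p\rho)$ trials contain more than $M$ successes except with probability $e^{-M/4}\le2^{-\tau}$. Together with $Y_2\le M$, this bounds the number of uncovered insertions by $2M/(p\rho)=O(nd\lambda^2)$ and proves~(c).
\end{proof}

\subsection{Outgoing-edge recovery}

The following sketch is due to Chao et al.~\cite{CCMW}. We include a short proof.

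\begin{lemma}\label{lem:sketch}
For integers $a,\omega\ge1$, one can maintain a sketch of a dynamic graph $J$ in
$O\bigl(n(a\log(2+n/a)+\omega)\bigr)$ bits, with the following guarantee for each fixed $C\subseteq V$. If $|\partial_J(C)|\le a$, the sketch returns $\partial_J(C)$. Otherwise it rejects, except with probability $n^22^{-\omega}$.
\end{lemma}

\begin{proof}
Greedily choose vectors $s_v\in\F_2^h$, for $v\in V$, such that any $4a$ or fewer are linearly independent. This is possible once $2^h>\sum_{i<4a}\binom{n-1}{i}$, so we may take $h\le n$ and $h=O(a\log(2+n/a))$. Each vertex $v$ stores $y_v=\sum_{uv\in J}s_u$. Edges inside $C$ cancel in the sum
\[
 \sum_{v\in C}(s_vy_v^{\mathsf T}+y_vs_v^{\mathsf T})
 =\sum_{uv\in\partial_J(C)}(s_us_v^{\mathsf T}+s_vs_u^{\mathsf T}).
\]
Two different sets of at most $a$ edges have at most $4a$ endpoints together. By linear independence, they give different matrices on the right. Exhaustive search thus finds at most one candidate set, and it is the correct one if the cut is small.

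To verify the candidate, number the pairs by distinct integers $\mathrm{id}(e)\le n^2$ and draw $z\in\F_{2^\omega}$ uniformly. Each $v$ also stores $\sum_{e\in\partial_J(\{v\})}z^{\mathrm{id}(e)}$. We compare the sum of these values over $C$ with the corresponding sum over the candidate. A wrong candidate is accepted only if $z$ is a root of a fixed nonzero polynomial of degree at most $n^2$. The vectors, the matrices, and the searches all fit in the stated space.
\end{proof}

We call $a$ the \emph{capacity} of the sketch. Until the last step of the analysis, we treat every sketch as if it never accepts a wrong candidate.

Let $D=O(d\lambda^2)$ be a power of two such that $D\ge2\tau$ and $nD$ is at least the bound in Lemma~\ref{lem:filter}(c). For an integer $b\ge2$, let $B$ be the least power of two with $B\ge64b$. A \emph{$b$-bundle} has two parts.
\begin{itemize}
\item For each power of two $s_0$ with $\tau/2<s_0\le D$, it has a sketch of capacity $4B$ of a sampled subgraph. A $2b$-wise independent hash function keeps each pair with probability $\min\{1,B/s_0\}$.
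\item It has a list, which each passed insertion enters independently with probability $\min\{1,2B/D\}$. An edge leaves the list when it is deleted.
\end{itemize}
A query on $C$ returns all edges leaving $C$ that the sketches recover or the list contains.

\begin{lemma}\label{lem:bundle}
Fix the outcome of the filter and a set $C$. Suppose that $\partial_G(C)$ has more than $\tau$ edges, of which at most $\tau$ are unpassed. Then a $b$-bundle returns at least $\min\{b,\tau\}$ of these edges, except with probability $2^{-b}$.
\end{lemma}

\begin{proof}
Let $s=|\partial_G(C)|$. If $s\le D$, use the sketch with $s_0\le s<2s_0$. When $s_0\le B$ it returns the whole cut. Otherwise the number of sampled cut edges has mean $\mu\in[B,2B)$. By~\eqref{eq:BR} with $j=2b$ and $a=\mu/2$, this number lies in $[b,4B]$ except with probability $8(0.13)^b\le2^{-b}$.

If $s>D$, at least $D/2\ge\tau$ cut edges are passed. Either the list contains all of them, or it contains at least $B$ of them in expectation and the Chernoff bound applies.
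\end{proof}

\subsection{The algorithm, correctness, and space}

Set
\[
 A=\min\{2k,n/\tau\},\qquad r=\lceil3\log(2+A)\rceil,\qquad b=3+\lceil\tau/r\rceil .
\]
During the stream we maintain a spanning forest $F$ of all edges inserted so far, with one bit per edge recording its presence. We also maintain the filter, a \emph{shared} sketch of the current graph with capacity $\tau$, one $\tau$-bundle, and $2r$ further $b$-bundles. All random choices are independent. The algorithm aborts if $R$ exceeds the bound of Lemma~\ref{lem:filter}(b), or if the list of a bundle exceeds $12Bn$ edges.

After the stream we build a forest. Every edge found in the following steps is added if it joins two components.
\begin{enumerate}
\item Take the surviving edges of $F$ and $R$. Query the shared sketch on every singleton.
\item Query the $\tau$-bundle on every singleton.
\item Perform $2r$ rounds. In each round, query the shared sketch and a new $b$-bundle on every component that exists at the start of the round.
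\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
\textit{Correctness.}
Fix an outcome of the filter that satisfies Lemma~\ref{lem:filter}. A list receives at most $2Bn$ insertions in expectation, so it overflows with probability at most $2^{-12Bn}$. These probabilities sum to at most $2^{-\tau}$.

After Step~1 there are at most $2k$ active components, by an argument from~\cite{CHHLT}. If an edge of $G$ leaves a component, then so does the path in $F$ between its endpoints. The component therefore contains an endpoint of one of the at most $k$ missing edges of $F$. Moreover, by Lemma~\ref{lem:filter}(a), all edges of $G$ between components are passed.

Step~1 finds all edges at vertices of degree at most $\tau$. Hence every active component contains a vertex $v$ of degree greater than $\tau$. If the component has at most $\tau$ vertices, then fewer than $\tau$ edges at $v$ are unpassed. By Lemma~\ref{lem:bundle}, Step~2 finds $\tau$ neighbors of $v$ except with probability $2^{-\tau}$. Thus, except with probability $2k2^{-\tau}$, every active component has more than $\tau$ vertices after Step~2. There are then at most $A$ active components.

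Condition on the history before a round of Step~3. The shared sketch handles cuts with at most $\tau$ edges, and Lemma~\ref{lem:bundle} handles the others. So each active component finds no edge with probability at most $2^{-b}$. Call the round \emph{bad} if more than half of the active components find no edge. By Markov's inequality, this has conditional probability at most $2^{1-b}$. Any other round multiplies the number of active components by at most $3/4$, and $(3/4)^rA<1$. An active component can therefore remain only if at least $r$ rounds are bad. This has probability at most
\[
 \binom{2r}{r}2^{(1-b)r}\le2^{(3-b)r}\le2^{-\tau}.
\]

The execution just analyzed makes $n^{O(1)}$ sketch queries and does not depend on the verification points $z$. With $\omega=\tau+O(\log n)$, the actual sketches give the same answers to all these queries except with probability $2^{-\tau}$. In that case the two executions coincide. The total failure probability is at most $(2k+8)2^{-\tau}\le\delta$.

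\smallskip\noindent\textit{Space.}
Write $\beta=\log(2+n/\tau)=O(\log(2n/t))$. We have $r=O(\min\{\tau,\beta\})$. It follows that $rb=O(\tau)$ and $\log(2+n/b)\le\log(2+nr/\tau)=O(\beta)$. Since $\log n\le\tau+\beta$, we also have $r\omega=O(\tau\beta)$.

By Lemma~\ref{lem:sketch}, the sketches belonging to one value of $s_0$ take $O(n\tau\beta)$ bits over all bundles. This also covers their hash functions, which take $O(\tau\log n)$ bits together. By~\eqref{eq:code}, $R$ and the lists fit in the same bound. So do the shared sketch, the forests, and the working memory. By~\eqref{eq:lambda}, the number of values of $s_0$ is $O(\log(2D/\tau))=O(\log(2d\ell/t))$.
\end{proof}

\section{Randomized Lower Bound}\label{sec:lower}

We prove the first part of Theorem~\ref{thm:main} and Theorem~\ref{thm:small} through a common reduction.

\subsection{Reduction to a single gadget}

A \emph{gadget} is a random graph that has some fixed edges and one further edge for each \emph{slot} in a set $\mathcal S$. Each slot has $w$ candidate edges, and its \emph{label} in $[w]$ selects one of them. The candidate sets are disjoint from each other and from the fixed edges. We write the joint entropy of the labels as $|\mathcal S|\log w-\Lambda$.

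A \emph{query} is a set of slots whose edges are to be deleted. Each gadget comes with a distribution $\nu$ on queries. For given labels, an \emph{oracle} maps each query in the support of $\nu$ either to a spanning forest of the remaining graph or to $\bot$. Its \emph{failure rate} is the $\nu$-probability of $\bot$.

An \emph{extractor} is a randomized procedure that learns all labels. It may \emph{read} a label directly. It may also ask a query, provided that it already knows the labels of the slots in that query. Its \emph{gain} is the number of labels that it never reads.

\begin{lemma}\label{lem:extract}
Suppose that $g$ disjoint copies of a gadget fit in $n$ vertices. Suppose also that every query deletes at most $k/m$ edges, with at most $d$ at any vertex. Assume one of the following:
\begin{enumerate}
\item[(i)] $g=m=N=1$ and $\eta=6\delta$;
\item[(ii)] $m$ divides $g$, $g\ge2Nm$, and $\eta=96\delta/m+4(3/4)^N$.
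\end{enumerate}
If an extractor asks at most $Q$ queries, and has expected gain at least $Q/4$ for all labels and all oracles of failure rate at most $\eta$, then
\[
 S\ge gQ\Bigl(\tfrac1{48}\log w-\log(N+1)\Bigr)-g\Lambda-1 .
\]
\end{lemma}

\begin{proof}
Insert $g$ independent copies of the gadget. Also insert a fixed tree through the unused vertices and one vertex of each copy. The edges of this tree are bridges, so a spanning forest restricts to a spanning forest of each copy.

Divide the copies into $m$ equal classes. Independently for each $j\in[m]$, let $q_j$ consist of a uniform copy in class $j$ and a query drawn from $\nu$. Performing the deletions of $q_1,\dots,q_m$ gives a $(k,d)$-stream. Fix the labels and the algorithm's coins, and let $f(q_1,\dots,q_m)$ indicate that the output is incorrect. By Markov's inequality, $\E f\le3\delta/2\le1/2$ holds with probability at least $1/3$ over the labels and coins. Call such a choice \emph{typical}.

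In case~(i), let the oracle return the algorithm's forest when it is correct, and $\bot$ otherwise. For a typical choice its failure rate is at most $\eta/4$.

In case~(ii), put $f_j=\E[f\mid q_j]$. The functions $f_j-\E f$ are projections of $f-\E f$ onto mutually orthogonal subspaces, so $\sum_j\operatorname{Var}f_j\le\operatorname{Var}f\le\E f$. For a typical choice, Chebyshev's inequality gives
\[
 \frac1m\sum_{j=1}^m\Pr[f_j>3/4]\le\frac{24\delta}{m}.
\]
Publicly draw $N$ independent tuples $(q_1,\dots,q_m)$. The copies occurring in them are the \emph{helpers}, and there are at most $g/2$ of these. To answer a query on a copy in class $j$, substitute this copy and query for the $j$-th entry of each tuple, and run the algorithm on each resulting tuple. The oracle returns the forest of the first correct run, restricted to the copy. It returns $\bot$ if no run is correct. When $f_j\le3/4$, all $N$ runs fail with probability at most $(3/4)^N$. So the expected failure rate, averaged over the copies, is at most $\eta/4$.

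In both cases, for a typical choice, the expected number of nonhelper copies with failure rate at most $\eta$ is at least $g/4$. We read all labels of the helpers and run the extractor on every other copy. The expected total gain is at least $\frac13\cdot\frac g4\cdot\frac Q4=gQ/48$.

Now treat all coins as public. We encode the labels by three items: the memory state after the insertions; for each query, the index of the first correct run or $\bot$; and the sequence of labels that are read. A decoder can replay the whole procedure, since it knows every edge that a run has to delete. Given the first two items, the third belongs to a prefix-free set of words over $[w]$. Its entropy is thus at most $\log w$ times its expected length. Hence
\[
 g(|\mathcal S|\log w-\Lambda)\le S+1+gQ\log(N+1)+\bigl(g|\mathcal S|-gQ/48\bigr)\log w. \qedhere
\]
\end{proof}

\subsection{The general lower bound}

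\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
We have $\log d\le\Gamma$. If $\Gamma$ is bounded, then $\Psi=O(n\log n)$ and there is nothing to prove. So assume that $\Gamma$ is sufficiently large. Choose a small constant $c_1>0$ and then a much smaller constant $c_2>0$. Set
\[
 \alpha=\lfloor c_1\sqrt{d\Gamma}\rfloor\le d,\qquad h=\lfloor c_2\Gamma\rfloor,\qquad
 J=\Bigl\lfloor\frac h2\ln\frac{\alpha}{10h}\Bigr\rfloor .
\]
Then $J=\Theta(\Gamma\log(2d/\Gamma))$ and $J\le\Gamma^2$.

\smallskip\noindent\textit{The gadget.}
For $g$ to be chosen below, take $n_0=\lfloor n/(2g)\rfloor$ \emph{centers} and $\alpha$ blocks of $w=\lfloor n_0/\alpha\rfloor$ further vertices. A fixed path runs through all block vertices. For each center $v$ and each $i\in[\alpha]$, the slot $(v,i)$ joins $v$ to a vertex of block $i$. The labels are independent and uniform, so $\Lambda=0$.

Let $L_j^*\subseteq[\alpha]$ contain each element independently with probability $(1-1/h)^j$. For $j<J$ this probability is at least $10h/\alpha$, so $\Pr[L_j^*=\emptyset]\le e^{-10h}$. The distribution $\nu$ picks a center $v$ and an index $j\in\{0,\dots,J-1\}$ uniformly, and deletes the slots of $v$ outside $L^*_j$. It deletes nothing if $L_j^*$ is empty. The final graph is thus always connected.

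\smallskip\noindent\textit{The extractor.}
We use the procedure of~\cite{KNPWWY,NY}. For each center $v$, start with $L_0=[\alpha]$. In step $j=0,\dots,J-1$, ask the query that deletes the slots of $v$ outside $L_j$. If $L_j$ is empty or the answer is $\bot$, stop. Otherwise the forest reveals the label of a slot in $L_j$, and we remove that slot. Then \emph{hit} each remaining slot independently with probability $1/h$, and read and remove the slots that are hit. This gives $L_{j+1}$. At the end, read all labels that are still unknown. A center that completes all steps contributes at least $J$ to the gain.

Toss the coins for all slots and all steps in advance. We may take $L^*_j$ to be the set of slots with no hit before step $j$. The extractor never inspects the coins of a slot after removing it. Given its history up to the start of step $j$, the slot revealed in step $i<j$ therefore has a hit in steps $i,\dots,j-1$ with probability $1-(1-1/h)^{j-i}$, independently for different $i$. If all revealed slots have such a hit, then $L^*_j=L_j$. This has conditional probability at least
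\[
 \prod_{a\ge1}(1-e^{-a/h})\ge\exp\Bigl(h\int_0^\infty\ln(1-e^{-x})\,dx\Bigr)=e^{-\pi^2h/6}\ge e^{-2h}.
\]
Consequently $\Pr[\text{step $j$ is reached and }L_j=L]\le e^{2h}\Pr[L_j^*=L]$ for every set $L$. If the failure rate is at most $e^{-10h}$, a uniformly random center stops early with probability at most $2Je^{-8h}\le1/2$. The expected gain is then at least $Q/2$, where $Q=n_0J$.

\smallskip\noindent\textit{The parameters.}
If $\delta\le1/k$, use case~(i) of Lemma~\ref{lem:extract}. Here $\eta\le6\cdot2^{-\Gamma/2}$ and $w\ge\sqrt{n/\Gamma}/(4c_1)$.

If $\delta>1/k$, then $\Gamma<2\log k\le4\log n$. Use case~(ii) with $m=\lfloor k^{1/8}\rfloor$, $N=\lceil\Gamma\rceil$, and $g=2Nm\le n^{1/3}$. Here $m\alpha\le k$, $\eta=2^{-\Omega(\Gamma)}$, and $w\ge n^{1/7}$.

In both cases $\eta\le e^{-10h}$ when $c_2$ is small, and $\frac1{48}\log w-\log(N+1)=\Omega(\log(2n/\Gamma))$ when $c_1$ is small. Since $gQ=\Omega(nJ)$, Lemma~\ref{lem:extract} gives $S=\Omega(\Psi)$.
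\end{proof}

\subsection{A stronger bound for few deletions per vertex}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Decreasing $d$ only makes the problem easier, and for bounded $d$ the claim is the bound $\Omega(n\log n)$. We may thus assume that $d$ is large and that $d\log d\le c\log n$ for a small constant $c$. Put $r=\lfloor(d-1)/3\rfloor$. Let $q$ be the largest power of two with $q^{3r}\le\sqrt n$, and let $w=q^r$. For small $c$ we have
\[
 q\ge r^2,\qquad w\ge n^{1/7},\qquad r^{2r}\le n^{1/8}.
\]

\smallskip\noindent\textit{The gadget.}
Fix $P\subseteq\F_q$ with $|P|=r^2$, and let $\Sigma=P\times\F_q$ be the set of \emph{symbols}. For each $x\in\Sigma^r$ create a \emph{cloud} of $w$ vertices. A \emph{line in direction $i$} is obtained by fixing all coordinates of $x$ except $x_i$.

The polynomials of degree less than $d$ over $\F_q$ form $q^{d-1}$ classes modulo additive constants. Assign $rw$ classes to each line, so that lines in the same direction receive disjoint sets of classes. This is possible because $|\Sigma|^{r-1}rw\le q^{3r}\le q^{d-1}$. For each line and each polynomial $f$ in its classes, create a \emph{center} $v$ with the symbol set
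\[
 T_v=\{(z,f(z)):z\in P\}.
\]
Two different centers of the same direction share fewer than $d$ symbols. There are $|\Sigma|^rw\le\sqrt n$ centers and equally many cloud vertices.

A center $v$ of direction $i$ has a slot $(v,a)$ for each $a\in T_v$. This slot joins $v$ to the cloud on its line with $x_i=a$. Each cloud receives exactly $rw$ slots in each direction. Split them into $r$ groups of size $w$, and let the labels in each group form an independent uniformly random bijection onto the cloud. Then every cloud vertex has degree $r$ in each direction. Since $w!\ge(w/e)^w$, we have $\Lambda\le|\mathcal S|\log e$.

\smallskip\noindent\textit{The queries.}
Let $v$ have direction $i$, and let $A,B\subseteq T_v$ with $|B|<r$. The query $(v,A,B)$ deletes the slots $(v,a)$ with $a\in B$. It also deletes all slots $(v',a)$ with $a\in A$, where $v'\ne v$ is a center of direction $i$. Every center loses fewer than $d$ edges, and every cloud vertex loses at most $r$.

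Let $C$ consist of $v$, the clouds with $x_i\in A$, and the centers of the other directions whose lines have $x_i\in A$. No edge of another direction leaves $C$. After the deletions, the edges leaving $C$ are exactly the slots $(v,a)$ with $a\in T_v\setminus(A\cup B)$. If this set is nonempty, every spanning forest reveals one of their labels.

Put $J=\lfloor\log r\rfloor$. The distribution $\nu$ picks $v$ and $j\in\{0,\dots,J-1\}$ uniformly. It puts each symbol of $T_v$ into $A$ independently with probability $1-2^{-j}$. It picks $B$ uniformly from the at most $r^{2r}$ possible sets.

Take $m=\lfloor n^{1/4}\rfloor$ and $N=\lceil\log n\rceil$. Let $g$ be the largest multiple of $m$ such that $g$ copies fit. A query has at most $r^2\sqrt n\le k/m$ slots, so case~(ii) of Lemma~\ref{lem:extract} applies, with $\eta=O(n^{-1/4})$.

\smallskip\noindent\textit{The extractor.}
All symbols are initially alive. In phase $j=0,\dots,J-1$, process each center $v$ as follows. Let $A$ be the set of dead symbols in $T_v$, and start with $B=\emptyset$. Up to $r$ times, ask $(v,A,B)$ and add to $B$ the symbol of one revealed slot of $v$ outside $A\cup B$. Stop if the answer is $\bot$ or no such slot remains. After the phase, each live symbol dies independently with probability $1/2$, and we read all unknown labels of slots with dead symbols. Thus each query deletes only slots with known labels. After the last phase, read all labels that are still unknown.

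In phase $j$, the set $T_v$ has $r^22^{-j}\ge2r$ live symbols in expectation. It has fewer than $r$ with probability at most $e^{-r/4}$. Averaged over $v$ and $j$, the probability that the oracle fails on $(v,A,B)$ for some $B$ is at most $r^{2r}\eta=O(n^{-1/8})$. Let $Q$ be $rJ$ times the number of centers. In expectation, at least $Q/2$ queries therefore reveal a slot.

A revealed slot has a live symbol, so its label has not been read and never will be. With conditional probability $1/2$ its symbol dies right after the current phase. The slots for which this happens are distinct across all phases. The expected gain is thus at least $Q/4$. Since $gQ=\Omega(nr\log r)$, Lemma~\ref{lem:extract} gives
\[
 S\ge\Omega(nr\log r\log n)-O(nr^2)=\Omega(nd\log d\log n). \qedhere
\]
\end{proof}

\section{Optimal Deterministic Algorithm}\label{sec:det}

We now prove Theorem~\ref{thm:det}. This also completes the proof of Theorem~\ref{thm:main}. Its third part follows from the first two when $d\ge t$. When $d<t$ and $k\le d^2$, it follows from the first part and Theorem~\ref{thm:det}.

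\subsection{Algorithm}

Define light sets with $\theta=d$ and $\kappa=k$, so that $\lambda=\ell$. We maintain a set $R$ of present edges by the greedy rule of~\cite{PT}. An inserted edge is added unless its endpoints are robustly connected in $R$, and a deleted edge is removed. The output is a spanning forest of $R$.

When an edge is discarded, the edges of the current $R$ that will later be deleted form a light set. The endpoints of the discarded edge therefore stay connected in $R$ until the end, which proves correctness. At every moment $R$, ordered by insertion time, satisfies the hypothesis of Lemma~\ref{lem:sparse} with $X=\emptyset$. So it has $O(nd\ell)$ edges.

To save space, we give most edges short names. Put $\sigma=\max\{d,k/d\}$. Every induced subgraph of $R$ on at least two vertices has a cut, with sides of sizes $1\le a\le a'$, that contains at most
\[
 1+\min\{k,da\}\le2d\min\{\sigma,a\}
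\]
edges. If the subgraph has an edge, this follows by applying the hypothesis to its last edge. Split $V$ recursively along such cuts until every part has at most $\sigma$ vertices, and charge $\min\{\sigma,a\}$ for each split.

By induction, a set of size $N>\sigma$ incurs total charge at most $2N-\sigma$. If $a'\le\sigma$, the charge is $a\le2N-\sigma$. If $a\le\sigma<a'$, it is at most $a+2a'-\sigma$. If $a>\sigma$, it is at most $\sigma+(2a-\sigma)+(2a'-\sigma)$. Hence at most $4nd$ edges join different parts.

Store an ordering of $V$ in which each part is consecutive. By~\eqref{eq:code}, this ordering and the edges between parts take $O(nd\log(2n/d))$ bits. The other $O(nd\ell)$ edges lie in a universe of at most $n\sigma$ pairs. They take $O(nd\ell\log(2+\sigma/d))=O(nd\ell^2)$ bits. Adjacency can be tested by scanning this description. After an update, we find a description of the new $R$ by enumerating the strings of the permitted length. The working memory is of the same order.

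\subsection{Lower Bound}

The first part of Theorem~\ref{thm:main}, with $\delta=2^{-d-2}$, gives the bound $\Omega(nd\log(2n/d))$. It remains to prove the bound $\Omega(nd\ell^2)$ for $k\ge4d^2$. We modify the hypercube construction of~\cite{BHP,PT} so that each edge carries $\Omega(\ell)$ bits.

Let $r=\lfloor\frac12\log(k/d^2)\rfloor$ and $w=2^r$. Replace each vertex of the cube $\{0,1\}^r$ by a cloud of $d$ groups with $w$ vertices each, and put a fixed path through each cloud. For every cube edge and every pair of groups, one from each of its two clouds, choose an arbitrary perfect matching. This graph has $4^rd\le k/d\le n$ vertices. Take as many copies as fit, choose their matchings independently, and join them by a fixed tree as in Lemma~\ref{lem:extract}.

Within one copy, the edges in a given cube direction form a cut. This cut has maximum degree $d$ and size $2^{r-1}d^2w\le k$. If we delete a proper subset of it, the graph stays connected, and the output contains another edge of the cut. Start from the memory state after the insertions, and repeatedly rerun the algorithm with the cut edges found so far deleted. This recovers the whole cut, whose size is known in advance.

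Doing so for every copy and every direction shows that the state determines all the matchings. Each copy contributes $r2^{r-1}d^2\log(w!)=\Omega(r^2d\cdot4^rd)$ bits, and the copies cover at least half of the vertices. The state therefore has $\Omega(ndr^2)=\Omega(nd\ell^2)$ bits. \qed

\end{document}
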